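\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hcal}{\mathcal H}
\newcommand{\bcal}{\mathcal B}
\newcommand{\Id}{I^{\dagger}}
\newcommand{\ep}{\epsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[The classical limit of Bergman geodesics]{The classical limit of Bergman geodesics on a polarized K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A geodesic in the space of Bergman metrics of height $k$ is an orbit of a one parameter group $e^{tA_k}$ acting on $H^0(M,L^k)$. Song and Zelditch conjectured that, as $k\to\infty$, these operators move coherent states along the Moser flow of the Monge-Amp\`ere geodesic with the same endpoints. We determine when the mass of a coherent state moves in this way, on every polarized manifold and for arbitrary smooth endpoints. No regularity of the geodesic is assumed.

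The Moser flow exists almost everywhere, and its trajectories continue analytically to Riemann surfaces spread over a strip. A coherent state is carried onto the countably many sheets of the surface through its center. The states remain concentrated at single points if and only if almost every surface is a graph over the whole strip. This holds for smooth geodesics. It fails for a set of endpoints which is open and dense in the $C^0$ topology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L\to M$ be an ample line bundle over a compact connected complex manifold of dimension $m\ge1$. This article concerns the approximation of the space $\hcal$ of positively curved metrics on $L$ by the symmetric spaces $\bcal_k$ of Bergman metrics. Geodesics of $\hcal$ solve a homogeneous complex Monge-Amp\`ere equation \cite{S,D}, while those of $\bcal_k$ are orbits of groups $e^{tA_k}$ of operators on $H^0(M,L^k)$. At the level of potentials, the approximation was established by Phong-Sturm \cite{PS} and Berndtsson \cite{B2,B3}. Song-Zelditch \cite{SZ} proved that it holds in $C^2$ for toric metrics.

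The explanation proposed in \cite[\S\S1.6--1.7]{SZ} is dynamical: $e^{tA_k}$ should quantize a Hamiltonian flow in imaginary time. It is conjectured there that, on any polarized manifold,
\begin{equation}\label{CONJ}
e^{tA_k}\,(\text{coherent state of $h_0^k$ at } w)\ \sim\ (\text{coherent state of $h_t^k$ at } f_t(w)),
\end{equation}
where $h_t$ is the Monge-Amp\`ere geodesic and $f_t$ its Moser path of diffeomorphisms. The meaning of $\sim$ was left open, as was the regularity of $f_t$.

Both sides of (\ref{CONJ}) present difficulties. The geodesic need not be $C^2$ \cite{LV,DL} and its curvature forms may degenerate \cite{XY,GS}, so the Moser path is not available from ODE theory. On the quantum side, Finski \cite{F1,F2} proved that $A_k$ is a Toeplitz operator up to $o(k)$, but an error of that size gives no control on the propagation by $e^{tA_k}$. Deleporte-Zelditch \cite{DZ} obtained a Fourier integral description for the initial value problem, with real analytic data and for short times.

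Our purpose is to describe the propagation for arbitrary smooth endpoints. It turns out that the classical object is the equivalence relation defined by the Monge-Amp\`ere leaves. This relation reduces to a flow only when the leaves are unbranched.

\subsection{Background}

We write metrics as $e^{-\phi}$ and put $dd^c=\frac{i}{2\pi}\partial\dbar$. Fix $\phi_0,\phi_1\in\hcal$, and let $S=\{\zeta=t+is: 0<t<1\}$. The geodesic $\phi_t$ is given by the plurisubharmonic weight $\Phi(\zeta,x)=\phi_t(x)$ on $S\times M$ with these boundary values and with $\Omega^{m+1}=0$, where $\Omega=dd^c\Phi$. It is $C^{1,1}$ up to the boundary \cite{Ch,CTW}. Put
$$\omega_t=dd^c\phi_t,\qquad V=\int_M\omega_0^m,\qquad \mu_t=\omega_t^m/V=\rho_t\,\mu_0 .$$
The density $\rho_t$ is bounded, but may vanish. At almost every point where $\rho_t>0$, the kernel of $\Omega$ is spanned by
$$Y=\partial_\zeta+v_t,\qquad v_t=-\tfrac12\,\phi_t^{j\bar l}\,(\partial_{\bar l}\dot\phi_t)\,\partial_j .$$
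We call $v_t$ the {\it Moser field}. For a smooth geodesic in $\hcal$ its flow satisfies $f_t^*\omega_t=\omega_0$. In general it is only known to be measurable. A holomorphic map from an open subset of $S$ to $M$ is called {\it null} if $\Phi$ is harmonic along its graph.

On $H^0(M,L^k)$ we have the inner products $Hilb_k(\phi_t)(u,u)=\int|u|^2e^{-k\phi_t}d\mu_t$. The operator $A_k$ is self-adjoint for $Hilb_k(\phi_0)$, and $e^{A_k}$ is unitary from $Hilb_k(\phi_0)$ to $Hilb_k(\phi_1)$. The {\it coherent state} $\psi_k^w$ is a unit vector for $Hilb_k(\phi_0)$ orthogonal to the sections vanishing at $w$. The mass distribution of the evolved state is the probability measure
$$\pi^w_{k,t}=\frac{|e^{tA_k}\psi^w_k|^2\,e^{-k\phi_t}\,\mu_t}{\|e^{tA_k}\psi_k^w\|^2_{Hilb_k(\phi_t)}} .$$
We read (\ref{CONJ}) in a weak sense: $\pi^w_{k,t}$ should concentrate at $f_t(w)$ for most $w$.

\subsection{Statement of results}

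We first need the classical objects.

\begin{theo}\label{FLOW}
There are Borel maps $f_t:M\to M$, $0\le t\le1$, with $(f_t)_*\mu_0=\mu_t$, such that for almost every $w$ the trajectory $t\mapsto f_t(w)$ is an absolutely continuous integral curve of $v_t$ starting at $w$. They are unique up to a null set of $w$, and each is invertible modulo null sets. Almost every trajectory extends to a null map on a neighborhood of $(0,1)$ in $S$.
\end{theo}

The {\it leaf} of $w$ is the Riemann surface over $S$ obtained by continuing its trajectory analytically through null maps in all possible ways. Write $w'\sim w$ if the trajectory of $w'$ lies on the leaf of $w$. Each class is countable, by the Poincar\'e-Volterra theorem. Our main result is

\begin{theo}\label{MAIN}
Let $\phi_0,\phi_1\in\hcal$ be arbitrary and let $t\in[0,1]$. Every weak limit point of the measures $\pi^w_{k,t}(dx)\,\mu_0(dw)$ on $M\times M$ has the form
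$$\int_M\ \sum_{w'\sim w}q(w,w')\,\delta_{(w,f_t(w'))}\ d\mu_0(w),\qquad q\ge0,\quad \sum_{w'\sim w}q(w,w')=1 .$$
\end{theo}

The other sheets are really visited. Let $d$ be a Riemannian distance on $M$, and measure the spread of the evolved states by
$$\mathcal V_k(t)=\iiint d(x,x')\,d\pi^w_{k,t}(x)\,d\pi^w_{k,t}(x')\,d\mu_0(w).$$

\begin{theo}\label{CRIT}
The following are equivalent:
\begin{enumerate}
\item[(a)] For every $t\in[0,1]$, $\iint d(x,f_t(w))\,d\pi^w_{k,t}(x)\,d\mu_0(w)\to0$.
\item[(b)] For some irrational $t\in(0,1)$, $\liminf_k\mathcal V_k(t)=0$.
\item[(c)] Almost every trajectory extends to a null map $S\to M$.
\end{enumerate}
\end{theo}

If $\phi_t$ is a smooth path in $\hcal$, the leaves of $\ker\Omega$ are transverse to the compact fibers and $S$ is simply connected. So (c) holds, and (\ref{CONJ}) is true in the sense (a). On the other hand:

\begin{theo}\label{GENERIC}
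For every $(M,L)$, the pairs $(\phi_0,\phi_1)$ for which {\rm (c)} fails form an open dense subset of $\hcal\times\hcal$ in the $C^0$ topology.
\end{theo}

For these pairs the states split at every irrational time, along every subsequence. No choice of centers can repair (\ref{CONJ}), even one depending on $k$.

\subsection{A heuristic picture}

Suppose a leaf is the double cover $z^2=B(\zeta)$, where $B$ is a Blaschke product on $S$. Restricted to the leaf, a section looks like $a(\zeta)+b(\zeta)z$, with norm $|a|^2+|b|^2$ over $\partial S$. The Bergman geodesic is the flat metric with these boundary values, so $a$ and $b$ should stay constant under $e^{\zeta A_k}$. A state living on the sheet $z=z_0$ at $\zeta=0$ is $1+z/z_0$, and at later times this does not vanish on either sheet. This picture is not used in the proofs.

\subsection{Outline of the proof}

Parametrices are not available at this regularity, and we work instead with normalized trace norms. There are four ingredients:
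\begin{itemize}
\item The Energy Estimate (Proposition \ref{ENERGY}). The metrics $Hilb_k(\phi_t)$ are negatively curved over $S$, with total curvature $O(1)$ per dimension.
\item An asymptotic Cauchy-Riemann equation (Proposition \ref{CR}). Functions that are constant along leaves quantize to holomorphic families of operators.
\item The construction of leaves as limits of zero sets of random sections (Proposition \ref{EXIST}). Their uniqueness follows from the Cauchy-Riemann equation.
\item A Poisson formula, which gives Theorem \ref{MAIN}, and the constancy of holomorphic self-adjoint families, which gives Theorem \ref{CRIT}.
\end{itemize}

Several of the ideas have antecedents. Lemma \ref{BOUNDS} is Berndtsson's argument \cite{B2,B3}, and two-sided comparisons along smooth geodesics appear in \cite{F1}. Counting graphs over small squares is the method of \cite{BLS,Du,dT} for laminar currents. The relation between discriminants and the K-energy is known from \cite{P}. The uniqueness proof verifies the renormalization property of DiPerna-Lions \cite{DPL} by operator methods, and \S\ref{SPLIT} was suggested by the theorem of \cite{GV} on analytic families of normal operators. For foliations of $C^2$ maximal functions see \cite{YY}, and for the failure of foliation by discs see \cite{RW}. Branched covers are used in \cite{GS} to produce degenerate geodesics.

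\subsection{Final remarks}

The results locate the mass of a typical state at macroscopic scale. We do not compute the weights $q$, or show that they are independent of the subsequence, and we do not describe the profile at scale $k^{-1/2}$. We expect that the irrationality in (b) is unnecessary. No claim is made about genericity in the $C^\infty$ topology.

\section{The operators $J_\zeta$ and the energy estimate}\label{EN}

Throughout, $k$ is large and usually suppressed, and $c,C>0$ depend only on $(M,L,\phi_0,\phi_1)$. Let $E=H^0(M,L^k)$ carry the inner product $Hilb_k(\phi_0)$, and let $N=\dim E$. Let $u_j$ be an orthonormal basis of eigenvectors of $A$. The eigenvalues $\lambda_j$ are $O(k)$. For finite rank operators we put
$$\tau=\tfrac1N\operatorname{tr},\qquad \|X\|_p=\tau(|X|^p)^{1/p},\qquad \langle X,X'\rangle=\tau(X'^*X),$$
and $\|X\|$ is the operator norm. We write $X\approx X'$ if $\|X-X'\|_1\to0$ as $k\to\infty$. Derivatives $\partial,\dbar$ of functions on $S$ are $\partial_\zeta,\partial_{\bar\zeta}$, and $dA=dt\,ds$.

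For $\zeta\in\bar S$, define maps from $E$ to $L^2(M,L^k;e^{-k\phi_t}\mu_0)$ by
$$I_\zeta u=e^{\zeta A}u,\qquad J_\zeta=\sqrt{\rho_t}\,I_\zeta .$$
Put $b_t=\frac1N\sum_j|e^{tA}u_j|^2e^{-k\phi_t}$. The Tian-Catlin-Zelditch expansion \cite{Z} gives
\begin{equation}\label{TYZ}
b_0,\ b_1=1+O(k^{-1})\quad\text{in every } C^r(M).
\end{equation}

\subsection{A priori bounds}

\begin{lem}\label{BOUNDS}
We have $c/N\le b_t\le C$ and $\|I_\zeta u\|\ge c|u|$. In particular, $\Phi_k=\frac1k\log\sum_j|e^{\zeta A}u_j|^2$ converges uniformly to $\Phi$.
\end{lem}

\begin{proof}
The weight $\Phi_k$ is plurisubharmonic, so $b_t\le C$ by (\ref{TYZ}) and the comparison principle.

Choose $k_0$ so that the weights $\chi_j$ on $L^{k_0}\otimes K_M^{-1}$ given by $e^{-\chi_j}=e^{-k_0\phi_j}\mu_j$, $j=0,1$, are positively curved. Join them by a smooth path $\chi_t$ that is plurisubharmonic on $S\times M$. By Berndtsson's theorem \cite{B1}, the metric $\int|u|^2e^{-(k-k_0)\phi_t-\chi_t}$ on $S\times E$ is semipositively curved. (Apply the theorem to the smooth approximations of $\Phi$ in \cite{Ch}.) Thus holomorphic sections of the dual bundle have subharmonic norm. The maximum principle for the sections $\lambda\circ e^{-\zeta A}$, $\lambda\in E^*$, gives
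$$|u|^2\le\int|e^{\zeta A}u|^2e^{-(k-k_0)\phi_t-\chi_t}\le C\|I_\zeta u\|^2 .$$

Finally, the Ohsawa-Takegoshi theorem \cite{OT}, with the weight $(k-k_0)\phi_t+k_0\phi_0$, gives for each $x$ a section of pointwise norm $1$ at $x$ and of $L^2$ norm at most $C$. Write it as $I_tu$. Then $|u|\le C$, so $Nb_t(x)\ge c$.
\end{proof}

In particular, for a function $g$ on $M$,
\begin{equation}\label{GI}
\|gI_\zeta\|_2\le C\|g\|_{L^2(\mu_0)} .
\end{equation}

\subsection{Curvature}

The current $T=\Omega^m/V$ is closed and positive, has bounded coefficients, and satisfies $\Omega\wedge T=0$. For a $(1,0)$-form $\alpha$ we have, almost everywhere,
\begin{equation}\label{TFORM}
\begin{aligned}
i\alpha\wedge\bar\alpha\wedge T&=|\alpha(Y)|^2\ i\,d\zeta\wedge d\bar\zeta\wedge\mu_t&&\text{on }\{\rho>0\},\\
d\zeta\wedge T&=0&&\text{on }\{\rho=0\}.
\end{aligned}
\end{equation}
Hence $\rho|v|^2\le C$. For $u\in E$, the section $\tilde u=e^{\zeta A}u$ is holomorphic on $S\times M$. Let $\nabla$ be the Chern connection of $e^{-k\Phi}$, and put
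$$D_\zeta u=\sqrt{\rho_t}\,\nabla_Y\tilde u,\qquad P_\zeta(g)=J_\zeta^*gJ_\zeta,\qquad P_\zeta=P_\zeta(1).$$
For $0<\ep<1/2$ put
$$R=(P+\ep)^{-1},\qquad W=1-JRJ^*,\qquad \Theta=R^{1/2}D^*W^{1/2}.$$
Note that $0\le W\le1$. Translation by $is$ multiplies $I,J,D$ on the right by the unitary $e^{isA}$, so the norms of all these operators depend only on $t$.

\begin{prop}[Energy Estimate]\label{ENERGY}
We have $0<P\le1$, with $P=1$ on $\partial S$, and $\dbar P=D^*J$. Moreover, uniformly in $k$ and $\ep$,
$$\int_0^1\|D_t\|_2^2\,dt\le C,\qquad \int_0^1\|\Theta_t\|_2^2\,dt\le C,\qquad -\tau(\log P_t)\le C\min(t,1-t).$$
\end{prop}

\begin{proof}
Let $p:S\times M\to S$ be the projection. Then $\langle Pu,u'\rangle=p_*(\langle\tilde u,\tilde u'\rangle T)$. Since $dT=0$ and $\Omega\wedge T=0$, (\ref{TFORM}) gives $\dbar P=D^*J$ and
$$\partial\dbar\langle Pu,u\rangle\ i\,d\zeta\wedge d\bar\zeta=p_*\big(i\nabla\tilde u\wedge\overline{\nabla\tilde u}\wedge T\big)\ge\|Du\|^2\ i\,d\zeta\wedge d\bar\zeta .$$
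The same identity for sections independent of $\zeta$ shows that $Hilb_k(\phi_t)$ has bounded second derivative in $t$. So $P$ is $C^{1,1}$ on $\bar S$ for each $k$. It is positive because $\mu_t$ charges no divisor, and $P\le1$ by the maximum principle.

For $\ep\ge0$ we have
$$\partial\dbar\,\tau\log(P+\ep)=\tau(R\,\partial\dbar P)-\tau(R\,\dbar P\,R\,\partial P)\ge\tau(RD^*WD)=\|\Theta\|_2^2 .$$
Thus $\tau(P_t)$ and $\tau\log(P_t+\ep)$ are convex in $t$. At $t=0,1$ their derivatives are $\tau(\dot P_t)$ and $(1+\ep)^{-1}\tau(\dot P_t)$. All three estimates therefore follow from
\begin{equation}\label{SLOPE}
\tau(\dot P_1)-\tau(\dot P_0)\le C .
\end{equation}

If $F_t$ is a $C^1$ family of functions with $F_0$ smooth, integration by parts gives
$$\frac{d}{dt}\Big|_{t=0}\int F_t\,d\mu_t=\int\dot F_0\,d\mu_0+\frac mV\int\dot\phi_0\,dd^cF_0\wedge\omega_0^{m-1}.$$
Take $F_t=b_0e^{-k(\phi_t-\phi_0)}$, and argue likewise at $t=1$. By (\ref{TYZ}),
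$$\tau(\dot P_t)=2\tau(A)-k\int\dot\phi_t\,d\mu_t+O(1),\qquad t=0,1.$$
The integral is independent of $t$, because $\Omega^{m+1}=0$. This proves (\ref{SLOPE}).
\end{proof}

The last estimate bounds the proportion of eigenvalues of $P$ below $\sqrt\ep$ by $C/\log(1/\ep)$. Consequently
\begin{equation}\label{THETA}
\|1-P_t\|_2^2\le C\min(t,1-t),\qquad \tau(\ep R)\le\theta^2,\quad\text{where }\theta=\theta(\ep)=C\,|\log\ep|^{-1/2}.
\end{equation}

\section{Toeplitz operators and the Cauchy-Riemann equation}

\subsection{Toeplitz operators at a fixed time}

Fix $\zeta\in\bar S$. Let $\Id=(I^*I)^{-1}I^*$, so that $\|\Id\|\le C$ and $\Pi=I\Id$ is the Bergman projection. For a bounded Borel function $g$ on $M$, define
$$Z(g)=\Id gI,\qquad Z^\ep(g)=R\,P(g).$$
The first is the Toeplitz operator of $g$, conjugated by $e^{\zeta A}$. The second is a regularization which can be differentiated in $\zeta$.

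We use the following theorem of Finski \cite{F3}, which refines \cite{BBW}. For a continuous plurisubharmonic weight $\phi$ on $L$ and a volume form $\mu$, the measures $\frac1N|\Pi(x,y)|^2\,\mu\otimes\mu$ converge weakly to the measure $(dd^c\phi)^m/V$ on the diagonal. In our case the marginals are at most $C\mu_0$, since $\Pi\le CII^*$ and $b_t\le C$. Approximating $g$ in $L^2(\mu_0)$ by continuous functions, we get
\begin{equation}\label{COMM}
\|[\Pi,g]\|_2\to0,\qquad \|\Pi g\|_2^2\to\int|g|^2d\mu_t .
\end{equation}

\begin{lem}\label{TOEP}
Let $|g|\le1$.
\begin{enumerate}
\item $\|Z(g)\|_2\le C\|g\|_{L^2(\mu_0)}$, and $gJ\approx JZ(g)$. Hence $P(g)\approx PZ(g)$.
\item $\limsup_k\|Z^\ep(g)-Z(g)\|_1\le C\theta$.
\item If $g$ is real, $\limsup_k|\tau(Z^\ep(g)^2)-\int g^2d\mu_t|\le 2\theta^2$.
\item If $g$ is real and $Z(g)\approx0$ along a subsequence, then $g=0$ $\mu_t$-almost everywhere.
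\end{enumerate}
\end{lem}

\begin{proof}
The bound in (1) follows from (\ref{GI}). Also $gJ-JZ(g)=\sqrt\rho\,(1-\Pi)g\Pi I$, whose $1$-norm is at most $C\|[\Pi,g]\|_2\|I\|_2$.

By (1), $Z^\ep(g)\approx RPZ(g)=Z(g)-\ep RZ(g)$. Now (2) follows from (\ref{THETA}).

Let $\Pi'$ be the orthogonal projection onto the range of $J$. Then $\|\Pi'-JRJ^*\|_1=\tau(\ep R)\le\theta^2$. Since $(1-\Pi)J=(1-\Pi)\sqrt\rho\,\Pi I\approx0$ and $\ep$ is arbitrary, $(1-\Pi)\Pi'\approx0$. The two projections have rank $N$, so $\|\Pi-\Pi'\|_2\to0$. Now $\tau(Z^\ep(g)^2)=\tau((gJRJ^*)^2)$ is within $2\theta^2$ of $\tau((g\Pi')^2)$, which tends to $\int g^2d\mu_t$ by (\ref{COMM}). This is (3).

In (4), we get $Z^\ep(g)\approx0$ with $\|Z^\ep(g)\|\le1/\ep$, and (3) applies.
\end{proof}

\subsection{Dependence on $\zeta$}

In the next statement one should think of $f$ as $\bar Yg$.

\begin{prop}\label{CR}
Let $g,f$ be bounded Borel functions on $Q\times M$, with $Q\subset S$ open. Suppose that for each $k$, $P_\zeta(g_\zeta)$ is Lipschitz in $\zeta$ and
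\begin{equation}\label{ADM}
\dbar P(g)=D^*gJ+P(f).
\end{equation}
Let $\kappa\ge0$ be a function on $Q$ with $\int\kappa\,ds\in L^2(dt)$. Then
$$\lim_{\ep\to0}\limsup_{k\to\infty}\int_Q\kappa\,\|\dbar Z^\ep(g)-Z^\ep(f)\|_1\,dA=0 .$$
If $f=0$ and $0\le g\le1$, the same holds with $|\dbar\,\tau(Z^\ep(g)^2)|$ in place of the norm.
\end{prop}

\begin{proof}
We may assume that $|g|\le1$ and that $g=0$ where $\rho=0$. Put
$$a=(\ep R)^{1/2},\qquad X=\ep^{-1/2}W^{1/2}gJ .$$
By (\ref{ADM}) and $\dbar R=-RD^*JR$,
\begin{equation}\label{FACTOR}
\dbar Z^\ep(g)-Z^\ep(f)=RD^*WgJ=a\,\Theta X .
\end{equation}
The $1$-norm of this operator is at most $\|\Theta\|_2\,e(\zeta)$, where
$$e(\zeta)=\sup_{\|\xi\|\le1}\|X\xi a\|_2\le\ep^{-1/2}.$$

We estimate $e$ at a fixed $\zeta$. Let $\xi=\xi_k$ be contractions of $E$. By Lemma \ref{TOEP}, $X\approx\ep^{-1/2}W^{1/2}JZ(g)$. Also $J^*WJ=\ep RP\le\ep$. Since $\|X\|\le\ep^{-1/2}$, pairing with $X\xi a$ gives
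$$\|X\xi a\|_2^2\le\|Z(g)\xi a\|_2\,\|X\xi a\|_2+o(1).$$
Split $g$ according to whether $\rho_t\ge\delta$. On that set $|g|\le\sqrt{\rho_t/\delta}$, and on its complement we use (\ref{GI}). Since $\|J\|\le1$ and $\|a\|_2\le\theta$,
$$\|Z(g)\xi a\|_2\le C\|gI\xi a\|_2\le C\delta^{-1/2}\theta+C\mu_0\{0<\rho_t<\delta\}^{1/2}.$$
So $\limsup_ke(\zeta)$ is bounded by the infimum over $\delta$ of the right side. This infimum depends only on $t$, is uniformly bounded, and tends to $0$ with $\ep$. By the Energy Estimate,
$$\int_Q\kappa\,\|\Theta\|_2\,e\,dA\le C\Big\|\int\kappa\,e\,ds\Big\|_{L^2(dt)} .$$
The first assertion follows from Fatou's lemma and dominated convergence.

For the second, $Z^\ep(g)a=aB$, where $B=R^{1/2}P(g)R^{1/2}$ is a contraction. By (\ref{FACTOR}),
\begin{equation}\label{SQUARE}
|\dbar\,\tau(Z^\ep(g)^2)|=2|\tau(B\,\Theta\,Xa)|\le2\|\Theta\|_2\,e .\qedhere
\end{equation}
\end{proof}

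\section{Construction of the leaves: Proof of Theorem \ref{FLOW}}

\subsection{Boxes}

By a rectangle we mean an open rectangle $Q=Q'\times Q''\subset S$, where $Q'$ is an interval in $t$ and $Q''$ an interval in $s$.

\begin{defin}
Let $Q$ be a rectangle or $S$. A {\it box} over $Q$ is a Borel measure $\nu$ on the space of holomorphic maps $\sigma:Q\to M$ such that $\int[\operatorname{graph}\sigma]\,d\nu\le T$. The maps are called its {\it plaques}. Its {\it defect} is $1$ minus its mass.
\end{defin}

By (\ref{TFORM}), $\nu$ is a box exactly when the following two conditions hold.
\begin{itemize}
\item For each $\zeta\in Q$, the image of $\nu$ under $\sigma\mapsto\sigma(\zeta)$ is $g_\zeta\mu_t$ with $0\le g_\zeta\le1$.
\item $\sigma'(\zeta)=v_t(\sigma(\zeta))$ for almost every $(\sigma,\zeta)$.
\end{itemize}
We call $g$ the {\it density} of the box, and set $g=0$ where $\rho=0$. Differentiating along plaques shows that $g$ satisfies (\ref{ADM}) with $f=0$. Almost every plaque is null, because $\Omega\wedge T=0$. Since $\rho|v|^2\le C$, Fatou's lemma gives
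\begin{equation}\label{AREA}
\int|\sigma'(\zeta)|^2\,d\nu\le C\qquad\text{for every }\zeta\in Q .
\end{equation}
So if a vertical side of $Q$ lies in $\partial S$, then at each interior point $\zeta$ of that side, almost every plaque has a horizontal limit $\sigma(\zeta)$. This defines $g_\zeta$ there, and $P_\zeta(g_\zeta)$ is the boundary value of the Lipschitz function $P(g)$. Let $Q^+$ be $Q$ with these points added.

A {\it real box} is a measure on absolutely continuous integral curves $[0,1]\to M$ of $v_t$ whose image at each time $t$ is at most $\mu_t$.

\begin{lem}\label{COMPACT}
Let $\Psi_j$ be continuous plurisubharmonic weights converging uniformly to $\Phi$. Let $\nu_j$ be measures on holomorphic maps $Q\to M$ with $\int[\operatorname{graph}\sigma]\,d\nu_j\le(dd^c\Psi_j)^m/V$. Then there is a box over $Q$ of mass at least $\limsup_j|\nu_j|$.
\end{lem}

\begin{proof}
Regard $\nu_j$ as a measure on the space of positive currents on $Q\times M$. Its mass is at most $1$, and $(dd^c\Psi_j)^m/V\to T$. By Markov's inequality the sequence is tight, and the barycenter of any limit is at most $T$. By Bishop's theorem \cite{Bi}, the limit is carried by holomorphic $1$-chains of degree one over $Q$. Such a chain is the graph of a holomorphic map plus curves in fibers. Discard the latter.
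\end{proof}

\subsection{Random curves}

\begin{prop}\label{EXIST}
There is a finite measure $\beta$ on $[0,1]$ such that every rectangle $Q=Q'\times Q''$ carries a box of defect at most $2\beta(\overline{Q'})\,|Q''|$.
\end{prop}

\begin{proof}
Let $a_1,\dots,a_m$ be independent standard Gaussian vectors in $E$. Let $\Gamma\subset\C\times M$ be the common zero set of the sections $s_l=e^{\zeta A}a_l$. By Sard's theorem, $\Gamma$ is almost surely a smooth curve.

It almost surely has no component in a fiber. Indeed, the pairs $(s,x)\in E^m\times M$ with $s(x)=0$ and $\det ds(x)=0$ form a variety of dimension $mN-1$. So the tuples $s$ with a positive dimensional zero set have codimension at least two, and the curve $\zeta\mapsto e^{\zeta A}a$ almost surely misses them. Thus $p:\Gamma\to\C$ is a branched cover of degree $k^mV$. With $\Omega_k=dd^c\Phi_k$ we have $\E[\Gamma]=k^m\Omega_k^m$ \cite{ShZ}.

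Let $\phi_{k,t}$ be the restriction of $\Phi_k$ to a fiber, and $\mu_{k,t}=(dd^c\phi_{k,t})^m/V$. The ramification divisor of $p$ is the zero divisor on $\Gamma$ of the fiberwise Jacobian $\det ds$, a section of $K_M\otimes L^{km}$. Give this bundle the weight $km\Phi_k+\log\mu_{k,t}$. Conditionally on $s(x)=0$, the differential $ds(x)$ is a constant multiple of a standard Gaussian matrix in unitary frames for these metrics. By the Kac-Rice formula, $\E\sum_{x\in\Gamma_\zeta}\log\|\det ds(x)\|^2$ converges absolutely and is independent of $\zeta$. The Poincar\'e-Lelong formula on $\Gamma$ therefore gives
$$\E\,p_*[\mathrm{Ram}]=k^m\,p_*\big(\Omega_k^m\wedge(km\,\Omega_k+dd^c\log\mu_{k,t})\big)=k^mV\,dd^c\mathcal F_k(t).$$
Here, by the variational formulas for the Monge-Amp\`ere energy and the K-energy,
$$\mathcal F_k'(t)=\int\dot\phi_{k,t}\,\big(km(m+1)-\mathrm{Scal}(\phi_{k,t})\big)\,d\mu_{k,t}.$$

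Let $t=0$ or $1$. By (\ref{TYZ}), the scalar curvature is bounded and $\mu_{k,t}=(1+O(k^{-1}))\,b_t\mu_t$. Also
$$k\dot\phi_{k,t}=\frac{\sum_j2\lambda_j|e^{tA}u_j|^2}{\sum_j|e^{tA}u_j|^2}=O(k).$$
Hence $\mathcal F_k'(t)=2m(m+1)\tau(A)+O(1)$ at both endpoints. The positive measures $\beta_k=\frac1{4\pi}\mathcal F_k''\,dt$ on $[0,1]$ thus have bounded mass. Let $\beta$ be a weak limit point.

The expected number of ramification points over $Q$ is $k^mV\beta_k(Q')|Q''|$. By the Riemann-Hurwitz formula, a component of $\Gamma$ over $Q$ of degree $n\ge2$ has at least $n-1\ge n/2$ of them. The remaining components are graphs. Their expected counting measure, divided by $k^mV$, has mass at least $1-2\beta_k(Q')|Q''|$, and its current is at most $\Omega_k^m/V$. Apply Lemmas \ref{BOUNDS} and \ref{COMPACT}.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{UNIQUE}
Let $\nu,\nu'$ be boxes over a rectangle $Q$, with densities $g,g'$. Then $\int g_\zeta g'_\zeta\,d\mu_t$ is independent of $\zeta\in Q^+$. Consequently:
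\begin{enumerate}
\item For each $\zeta\in Q^+$, a plaque of $\nu$ is determined by $\sigma(\zeta)$, outside a null set. At $\mu_t$-almost every point where $g_\zeta g_\zeta'>0$, the plaques of $\nu$ and $\nu'$ coincide.
\item After increasing $\nu$, its density at each $\zeta\in Q^+$ is the indicator function of a set $M_{Q,\zeta}$.
\end{enumerate}
The same holds for real boxes, with $[0,1]$ in place of $Q^+$.
\end{prop}

\begin{proof}
Since $(\nu+\nu')/2$ is a box, we may take $g'=g$ in the first assertion. The function $F=\tau(Z^\ep(g)^2)$ is real and Lipschitz on $\bar Q$. So for $\zeta_1,\zeta_2\in Q^+$,
$$|F(\zeta_1)-F(\zeta_2)|\le C_Q\int_Q|\dbar F|\,\big(|\zeta-\zeta_1|^{-1}+|\zeta-\zeta_2|^{-1}\big)\,dA .$$
The $s$-integral of this kernel has only logarithmic singularities. Proposition \ref{CR} and Lemma \ref{TOEP}(3) now give the assertion.

For a real box, $\frac d{dt}P(g)=D^*gJ+J^*gD$. The computation (\ref{SQUARE}) and its complex conjugate give $|\dot F|\le4\|\Theta\|_2e$, and we integrate in $t$.

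For (1), take a rational $\zeta_1\in Q$ and disjoint sets $U,U'$ from a countable base of $M$. Restrict $\nu$ to $\{\sigma(\zeta_1)\in U\}$ and $\nu'$ to $\{\sigma(\zeta_1)\in U'\}$. The product of the new densities vanishes at $\zeta_1$, hence at $\zeta$. So for $\mu_t$-almost every $x$, two maps drawn independently from $\nu$ and $\nu'$, conditioned on $\sigma(\zeta)=x$, agree at all rational points. This proves both statements, the first by taking $\nu'=\nu$.

For (2), take $\nu'=1_B\nu$. Then $\int_Bg_\zeta(\sigma(\zeta))\,d\nu$ is independent of $\zeta$ for every Borel set $B$. So $g_\zeta(\sigma(\zeta))$ is a function of $\sigma$ alone, and we divide $\nu$ by it.
\end{proof}

For each rational rectangle $Q$, we fix a box $\nu_Q$ as in Proposition \ref{EXIST}, normalized as in (2). Evaluation at $\zeta$ identifies $\nu_Q$ with the restriction of $\mu_t$ to $M_{Q,\zeta}$.

\begin{proof}[Proof of Theorem \ref{FLOW}]
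The box over $(0,1)\times(-r,r)$ has defect at most $Cr$. Its restriction to almost every horizontal line is a real box. Translate one such line to the real axis. We obtain a normalized real box of defect at most $Cr$, whose curves extend to null maps. By Proposition \ref{UNIQUE}, these real boxes patch together as $r\to0$ and define maps $f_t$ with the stated properties. Any other such flow is a real box of mass one, so it agrees with $f_t$.
\end{proof}

By (1), for each $t\in(0,1)$ and almost every $w$, the plaques of the boxes $\nu_Q$ through $(t,f_t(w))$ continue the trajectory of $w$. Analytic continuation along a fixed chain of rational rectangles is a Borel partial injection, so the relation $\sim$ is Borel.

\section{Localization on leaves: Proof of Theorem \ref{MAIN}}\label{LOC}

\subsection{Removing the normalization}

Let $\bar\gamma_k=\pi^w_{k,t}(dx)\mu_0(dw)$, and let $\gamma_k$ be the measure on $M\times M$ given by $\frac1N$ times the squared norm of the kernel of $J_tJ_0^*$. Then
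$$\gamma_k=b_0(w)\,n_k(w)\,\bar\gamma_k,\qquad n_k(w)=\langle P_t\psi_k^w,\psi_k^w\rangle\le1 .$$
By Jensen's inequality, $-\int b_0\log n_k\,d\mu_0\le-\tau(\log P_t)\le C$. So $\bar\gamma_k\le C\delta^{-1}\gamma_k$ outside a set of mass $C/|\log\delta|$. It therefore suffices to prove that each limit point $\gamma$ of $\gamma_k$ is carried by $\{(w,f_t(w')):w'\sim w\}$.

We pass to a subsequence converging to $\gamma$. The marginals of $\gamma_k$ are at most $C\mu_0$ and $C\mu_t$, so the convergence holds against products of bounded Borel functions.

For $\eta,t\in[0,1]$, put
$$K^{\eta,t}(w,w')=N^{-1/2}\Big|\sum_j(e^{tA}u_j)(f_tw')\otimes\overline{(e^{\eta A}u_j)(f_\eta w)}\Big| ,$$
with norms taken for $e^{-k\phi_t}$ and $e^{-k\phi_\eta}$. The pullback of $\gamma_k$ by $\mathrm{id}\times f_t$ is $(K^{0,t})^2\mu_0\otimes\mu_0$. Let $\tilde\gamma$ be the pullback of $\gamma$. Along a trajectory, the derivative of $|\tilde u|$ is at most $|\nabla_Y\tilde u|$. So the Energy Estimate gives
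\begin{equation}\label{HOLDER}
\|K^{0,t}-K^{\eta,t_1}\|_{L^2(\mu_0\otimes\mu_0)}\le C\eta^{1/2}+C|t-t_1|^{1/2}.
\end{equation}
We now fix $\eta,t_1\in(0,1)$.

\subsection{Cutoffs along leaves}

Let $1/r$ be a large integer and $\Lambda$ a large number. Cover $S$ by the rectangles $Q_a=S\cap(a+(-r,r)^2)$, $a\in r\mathbb Z^2\cap\bar S$. Let $\chi_a$ be the usual partition of unity by products of tent functions, so that $|\nabla\chi_a|\le C/r$.

Form a graph whose vertices are the null maps $Q_a\to M$. Join two vertices by an edge of length $r$ when their rectangles overlap and the maps agree there. By the identity theorem, each vertex has at most $8$ neighbors.

Let $\{U_j\}$ be a finite Borel partition of $M$. Let $\mathcal S_j$ be the set of vertices that agree near $\eta$ with the trajectory of a point of $U_j$. Put
$$G_j=\big(1-\Lambda^{-1}\operatorname{dist}(\cdot,\mathcal S_j)\big)_+ .$$
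With $g_{j,a}$ the density of the box $G_j\nu_{Q_a}$, define
$$g_j=\sum_a\chi_a\,g_{j,a},\qquad h_j=\sum_a(\dbar\chi_a)\,g_{j,a}.$$
Then $0\le g_j\le1$, $g_j$ vanishes for large $|s|$, and $(g_j,h_j)$ satisfies (\ref{ADM}) on $S$.

Let $\mathcal N_\zeta$ be the set of points of $\{\rho_t>0\}$ that miss $M_{Q_a,\zeta}$ for some $Q_a\ni\zeta$. Here $t=\operatorname{Re}\zeta$. Off $\mathcal N_\zeta$, the plaques through a typical point are mutually adjacent, and $\sum_a\dbar\chi_a=0$. Hence
\begin{equation}\label{HJ}
|h_j|\le\frac C\Lambda+\frac Cr\,1_{\mathcal N_\zeta},\qquad \mu_t(\mathcal N_\zeta)\le Cr\,\beta([t-2r,t+2r]).
\end{equation}
Also $g_j(\eta,\cdot)=1$ at $\mu_\eta$-almost every point of $f_\eta(U_j)\setminus\mathcal N_\eta$.

\subsection{The Poisson formula}

Let $H=\Id_\eta$, and let $H_j$ be $H$ multiplied on the right by the indicator function of $f_\eta(U_j)$. We modify these sets on a $\mu_\eta$-null set so that they partition $M$. Then $H=\sum H_j$, and operators of the form $X_jH_j$ are mutually orthogonal. Put
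$$y(\zeta)=\sum_jZ_\zeta(g_j)H_j\quad(\zeta\in S),\qquad y^\partial(\zeta)=\sum_jP_\zeta(g_j)H_j\quad(\zeta\in\partial S).$$
Let $\varpi_{\zeta_1}$ denote harmonic measure on $\partial S$. Below, $\mathcal O$ denotes a quantity which is independent of $k$ and of the partition, and which tends to $0$ as $\Lambda\to\infty$ and $r\to0$, for fixed $\eta,t_1$.

\begin{lem}\label{POISSON}
For $\zeta_1=\eta$ and $\zeta_1=t_1$, we have
$$\limsup_k\Big\|y(\zeta_1)-\int y^\partial\,d\varpi_{\zeta_1}\Big\|_1\le\mathcal O .$$
\end{lem}

\begin{proof}
Let $B$ be a conformal map from $S$ to the unit disc with $B(\zeta_1)=0$, and let $\kappa=B'/B$. Then $\int|\kappa|\,ds\in L^2(dt)$. Apply the Cauchy-Pompeiu formula to $Z^\ep(g_j)$, which equals $(1+\ep)^{-1}P(g_j)$ on $\partial S$. Proposition \ref{CR} and Lemma \ref{TOEP}(2) give
$$y(\zeta_1)\approx\int y^\partial\,d\varpi_{\zeta_1}-\frac1\pi\int_S\kappa\sum_jZ_\zeta(h_j)H_j\,dA .$$

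Split $h_j$ into its parts off and on $\mathcal N_\zeta$. By orthogonality, the first part contributes an operator of $2$-norm at most $C\Lambda^{-1}\|I_\zeta H\|_2\le C/\Lambda$. The second contributes
$$\Id_\zeta1_{\mathcal N_\zeta}\cdot\sum_j1_{\mathcal N_\zeta}h_jI_\zeta H_j .$$
By (\ref{COMM}), (\ref{GI}) and orthogonality, the upper limit of its $1$-norm is at most
$$C\,\mu_t(\mathcal N_\zeta)^{1/2}\cdot r^{-1}\mu_0(\mathcal N_\zeta)^{1/2}\le C\Big(\frac{\beta([t-2r,t+2r])}{r}\Big)^{1/2}\mu_0(\mathcal N_\zeta)^{1/2}.$$
The first factor on the right is bounded in $L^2(dt)$. For the second, $\mu_0(\mathcal N_\zeta)\le\mu_0\{0<\rho_t<\delta\}+Cr/\delta$ for every $\delta$. So it tends to $0$ with $r$ for each $t$, uniformly in $s$. The Cauchy-Schwarz inequality and dominated convergence finish the proof.
\end{proof}

\subsection{Completion of the proof}

At $\zeta=\eta$ we have $Z(g)H=Hg\Pi$, which differs from $Hg$ by $o(1)$ in $2$-norm. So by (\ref{COMM}),
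$$\limsup_k\|y(\eta)-H\|_2\le C\mu_\eta(\mathcal N_\eta)^{1/2}\le Cr^{1/2}.$$
On $\partial S$ we have $0\le P(g_j)\le1$, and hence
$$\|H-y^\partial\|_2^2\le\sum_j\langle(1-P(g_j))H_j,H_j\rangle=\langle H-y^\partial,H\rangle .$$
Integrate against $\varpi_\eta$ and use Lemma \ref{POISSON}, with $\|H\|\le C$. We get $\limsup_k\int\|H-y^\partial\|_2^2\,d\varpi_\eta\le\mathcal O$. By Harnack's inequality the same holds for $\varpi_{t_1}$. A second use of the lemma gives
\begin{equation}\label{YH}
\limsup_k\|H-y(t_1)\|_1\le\mathcal O .
\end{equation}

For an operator $X$ between the $L^2$ spaces at times $\eta$ and $t_1$, define the seminorm
$$[X]^2=\sum_j\big\|(1-g_j(t_1,\cdot))^{1/2}\,X\,1_{f_\eta(U_j)}\big\|_2^2\le\|X\|_2^2 .$$
Since $P(g_j)\approx PZ(g_j)$, we have $[J_{t_1}H]^2=\langle P_{t_1}(H-y(t_1)),H\rangle+o(1)$. So $\limsup_k[J_{t_1}H]\le\mathcal O$ by (\ref{YH}).

We next replace $H$ by $J_\eta^*$. At time $\eta$,
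$$J^*\sqrt\rho-PH=I^*\Pi\rho(1-\Pi).$$
This operator is uniformly bounded and $\approx0$, so it tends to $0$ in $2$-norm. Further, $\|PH-H\|_2\le C\eta^{1/2}$ by (\ref{THETA}), and $\|1_{\{\rho<\delta\}}J\|_2^2\le C\delta$ by (\ref{GI}). With $\delta=\eta^{1/2}$ we obtain
$$\limsup_k\,[J_{t_1}J_\eta^*]\le C\delta^{1/2}+\delta^{-1/2}(\mathcal O+C\eta^{1/2})\le C\eta^{1/4}+\mathcal O .$$

Put $\Xi(w,w')=\sum_j1_{U_j}(w)\,g_j(t_1,f_{t_1}w')$. The seminorm $[J_{t_1}J_\eta^*]$ is the $L^2$ norm of $(1-\Xi)^{1/2}K^{\eta,t_1}$. So (\ref{HOLDER}) gives
\begin{equation}\label{FINAL}
\Big(\int(1-\Xi)\,d\tilde\gamma\Big)^{1/2}\le C\eta^{1/4}+C|t-t_1|^{1/2}+\mathcal O .
\end{equation}

Now let the diameters of the $U_j$ tend to $0$, with the other parameters fixed. For almost every $w'$, the value $g_j(t_1,f_{t_1}w')$ involves at most four vertices, all on the leaf of $w'$. Only finitely many vertices lie within distance $\Lambda$ of these. Each agrees near $\eta$ with at most one trajectory, whose initial point is equivalent to $w'$. So if $w\not\sim w'$, then $\Xi(w,w')=0$ once the partition is fine enough.

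By Fatou's lemma, $\tilde\gamma\{w\not\sim w'\}^{1/2}$ is bounded by the right side of (\ref{FINAL}). Let $\Lambda\to\infty$ and $r\to0$, and then let $\eta\to0$ and $t_1\to t$. This proves Theorem \ref{MAIN}. \qed

\section{Splitting of coherent states: Proof of Theorems \ref{CRIT} and \ref{GENERIC}}\label{SPLIT}

If (c) holds, almost every class of $\sim$ is a point, and (a) follows from Theorem \ref{MAIN}. Clearly (a) implies (b). So we assume (b) at an irrational $t_0$, and work along a subsequence with $\mathcal V_k(t_0)\to0$.

\subsection{Self-adjointness}

Let $g$ be real and continuous, and put $g_k(w)=\int g\,d\pi^w_{k,t_0}$. Since $\gamma_k\le C\bar\gamma_k$,
$$\|gJ_{t_0}J_0^*-J_{t_0}J_0^*g_k\|_2^2=\int|g(x)-g_k(w)|^2\,d\gamma_k\to0 .$$
Multiplying on the right by the isometry $J_0$, we get $J_{t_0}Z_{t_0}(g)\approx gJ_{t_0}\approx J_{t_0}P_0(g_k)$. For any $X$, the identity $X=RJ^*JX+\ep RX$ gives
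$$\|X\|_1\le\ep^{-1}\|JX\|_1+\theta\|X\|_2 .$$
Hence $Z_{t_0}(g)\approx P_0(g_k)$, which is self-adjoint. By Lemma \ref{TOEP}(1) and conjugation by $e^{isA}$,
\begin{equation}\label{SA}
Z_\zeta(g)\approx Z_\zeta(g)^*\quad\text{for all bounded real } g,\ \text{when }\operatorname{Re}\zeta=t_0 .
\end{equation}

\begin{lem}\label{CONST}
For every box over a rectangle $Q$, with density $g$, we have $Z_\zeta(g_\zeta)\approx Z_{\zeta'}(g_{\zeta'})$ for all $\zeta,\zeta'\in Q$.
\end{lem}

\begin{proof}
Let $\xi_k$ be self-adjoint contractions. The functions $F_k(\zeta)=\tau(\xi_kZ_\zeta(g_\zeta))$ are uniformly bounded. If $\chi\in C_0^\infty(Q)$ equals $1$ near $\zeta_1$, Proposition \ref{CR} gives
$$F_k(\zeta_1)-\frac1\pi\int\frac{F_k\,\dbar\chi}{\zeta_1-\zeta}\,dA\to0 .$$
So any subsequence converging weak-$*$ in $L^\infty$ converges pointwise to a holomorphic function $F$. Since the $\xi_k$ are arbitrary, it suffices to show that every such $F$ is constant.

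Suppose first that $Q=(0,1)\times Q''$. We have $Z(g)-P(g)\approx(1-P)Z(g)$, so by (\ref{THETA}), $|\operatorname{Im}F|\le C\min(t,1-t)^{1/2}$. By (\ref{SA}), $\operatorname{Im}F=0$ on $t=t_0$. By reflection, $\operatorname{Im}F$ extends harmonically to $\R\times Q''$ and is odd about each of $t=0,1,t_0$. It then has the periods $2$ and $2t_0$. As $t_0$ is irrational, it vanishes identically, and $F$ is constant.

Apply this to restrictions of $\nu_Q$, where $Q=(0,1)\times(-r,r)$. For each $t\in(0,1)$, we find that $Z_t(1_U)\approx Z_t(1_U)^*$ for every Borel set $U\subset M_{Q,t}\cap\{\rho_t>0\}$. Let $r\to0$ and use Lemma \ref{TOEP}(1). Then (\ref{SA}) holds at every $\zeta\in S$ for bounded real $g$ vanishing on $\{\rho_t=0\}$. So for an arbitrary box $F$ is real, hence constant.
\end{proof}

\subsection{Continuation of the trajectories}

Consider a finite chain of overlapping rational rectangles, the first of which contains $1/2$. Starting from $(1/2,f_{1/2}(w))$, follow the plaques of the boxes $\nu_Q$ along the chain, when they exist. By Proposition \ref{UNIQUE}, this is analytic continuation of the trajectory. For $\zeta$ in the last rectangle it defines a measure preserving injection $h_\zeta$ from a subset of $(M,\mu_0)$ to $(M,\mu_t)$. The complement of the domain has measure at most the sum of the defects.

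Given $\zeta$, this sum can be made arbitrarily small. Use a thin horizontal rectangle, followed by a thin vertical one and a second thin horizontal one; the vertical one can be placed over an interval of arbitrarily small $\beta$-measure. It follows that, for a rational rectangle $Q$, the set of $w$ that can be continued by some chain to all of $Q$ has measure at least $|\nu_Q|$.

By Lemma \ref{CONST}, for $U$ in the domain of $h_\zeta$,
$$Z_\zeta(1_{h_\zeta U})\approx Z_{1/2}(1_{f_{1/2}U}),$$
where all sets are taken inside $\{\rho>0\}$. The right side does not depend on the chain. So by Lemma \ref{TOEP}(4), two chains give the same image of every $U$ in their common domain, modulo null sets. They therefore agree almost everywhere on it. Thus for almost every $w$, all these continuations fit together into one null map $\sigma_w$ on an open set $O_w\subset S$.

Among the rectangles $Q_a$ of \S\ref{LOC} with $|\operatorname{Im}a|\le n$, the expected number not contained in $O_w$ is at most the sum of their defects. This is at most $Cn$, independently of $r$. By Fatou's lemma, for almost every $w$ the set $S\setminus O_w$ has finitely many points in each bounded region. By (\ref{AREA}) and Fubini's theorem, the graph of $\sigma_w$ has locally finite area. Bishop's theorem \cite{Bi} removes the isolated singularities, and the extension is null by continuity. This proves (c), and Theorem \ref{CRIT}. \qed

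\subsection{Openness}

Condition (c) is equivalent to the existence of a box of mass one over $S$. Such a box gives (c) by Proposition \ref{UNIQUE}. Conversely, if (c) holds, the chains above show that $w\mapsto\sigma_w(\zeta)$ sends $\mu_0$ to $\mu_t$ and that $\sigma_w'=v$ almost everywhere, so the maps $\sigma_w$ form such a box.

By the comparison principle, $\Phi$ depends continuously on its endpoints in the uniform norm. Lemma \ref{COMPACT} with $Q=S$ now shows that (c) is a closed condition in the $C^0$ topology.

\subsection{Density}

Adding a constant to $\phi_1$ does not change $\Omega$. So we may assume that $\phi_1\ge\phi_0$, with equality at a point. Choose a coordinate ball $\mathbb B$ centered there, and a frame of $L$, in which $\phi_0(0)=\phi_1(0)=0$ and $\phi_0\ge c|z|^2$. Let $\delta>0$ be small, and choose $a>0$ with $\phi_1<\delta/2$ on $\{|z|<2a\}$. Writing $z=(z_1,z')$, put
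$$\Psi(\zeta,z)=|e^\zeta(z_1^2-a^2)|^2+|z'|^2 .$$
This is plurisubharmonic and independent of $s$. It is constant on the curves
$$\Gamma_{\lambda,z'}=\{z_1^2=a^2-\lambda e^{-\zeta},\ z'\text{ fixed}\},\qquad \tfrac32a^2<|\lambda|<2a^2,\quad |z'|<a .$$
Over $\bar S$ these curves lie in $\{|z|<2a\}$, and over $\partial S$ they satisfy $|z_1|>a/2$. Each is branched over $S$, at the points $e^\zeta=\lambda/a^2$.

The functions $\Psi(j,\cdot)$, $j=0,1$, are strictly plurisubharmonic off $\{z_1=0\}$. Add to them a small multiple of a function $\chi(z_1)\ge0$ which is supported in $\{|z_1|<a/2\}$ and equals $1+|z_1|^2$ near $0$. This gives strictly plurisubharmonic functions $\Psi_j$. Choose $\delta'>0$ with $\delta'\Psi_j\le\delta$ on $\mathbb B$, and define
$$\tilde\phi_j=\widetilde{\max}(\phi_j,\ \delta+\delta'\Psi_j)\ \text{ on }\mathbb B,\qquad \tilde\phi_j=\phi_j\ \text{ elsewhere}.$$
Here $\widetilde\max$ is a regularized maximum, equal to $\max$ when the arguments differ by at least $\delta/4$. For small $\delta$ we have $\tilde\phi_j\in\hcal$ and $|\tilde\phi_j-\phi_j|\le3\delta$. Also $\tilde\phi_j=\delta+\delta'\Psi_j$ on $\{|z|<2a\}$.

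Let $\tilde\Phi$ be the geodesic between the new endpoints. The weight $\max(\phi_0,\delta+\delta'\Psi)$, extended by $\phi_0$, is a subsolution. So $\tilde\Phi\ge\delta+\delta'\Psi$ on $S\times\mathbb B$. On each $\Gamma_{\lambda,z'}$ the difference is subharmonic, periodic in $s$, and zero over $\partial S$. Hence $\tilde\Phi=\delta+\delta'\Psi$ on the open set $\mathcal U$ swept out by these curves.

The fibers of $\mathcal U$ have positive Monge-Amp\`ere mass. If (c) held for $(\tilde\phi_0,\tilde\phi_1)$, the graph of some null map $\sigma:S\to M$ would therefore meet $\mathcal U$. There, $e^\zeta(z_1^2-a^2)$ and $z'$ are constant along the graph. By continuation, the whole graph lies in some $\Gamma_{\lambda,z'}$. Then $a^2-\lambda e^{-\zeta}$ has a holomorphic square root on $S$, which is impossible because it has simple zeros. So (c) fails for $(\tilde\phi_0,\tilde\phi_1)$. Since $\delta$ is arbitrary, Theorem \ref{GENERIC} follows. \qed

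\end{document}
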